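\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Ru}[1]{\mathcal{R}^{u}_{#1}}

\begin{document}
\title[The exact order of universal prestarlikeness]{The exact order of universal prestarlikeness of the generalized Ramanujan generating function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\theta(n)$ be the Ramanujan sequence. B.~He recently showed that
\[
\sigma_{\alpha}(z)=\frac{1}{\theta(1)-1/3}\sum_{n\geq1}(\theta(n)-1/3)\frac{z^{n}}{n^{\alpha}}
\]
is universally convex, that is, universally prestarlike of order $0$, exactly when $\alpha\geq1$. We find all real pairs $(\alpha,\beta)$ for which $\sigma_\alpha$ is universally prestarlike of order $\beta$. No order is possible for $\alpha<0$. The least order is $1/2$ for $0\le\alpha<1$, and it is $(1-\alpha-\delta(\alpha))/2<0$ for $\alpha\ge1$, where $\delta(\alpha)\in(0,2/3)$ is the root of an explicit equation. The proof rests on a contour integral formula for Watson's density and on a sharp general criterion, which also applies to polylogarithms. We show in addition that $\sigma_\alpha$ is convex on no half-plane when $\alpha<1$, although it is convex on the unit disk for all $\alpha\ge0$.
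\end{abstract}

\maketitle

\section{Introduction}

The Ramanujan sequence is determined by $\theta(0)=1/2$ and
\[
\theta(n)=\frac{n!}{n^n}\Bigl(\frac{e^n}{2}-\sum_{k=0}^{n-1}\frac{n^k}{k!}\Bigr)\qquad(n\ge1).
\]
Ramanujan's bounds $1/3\le\theta(n)\le1/2$ were proved by Szeg\H{o} \cite{S} and Watson \cite{W}, and the sharper bounds in his first letter to Hardy by Flajolet et al.\ \cite{FGKP}. Put $a_n:=\theta(n)-1/3$. For $x>0$, let $u(x)<1<U(x)$ be the positive roots $w$ of $we^{1-w}=e^{-x}$, and let $h:=-(U''+u'')/2$. Watson \cite[pp.~297, 300]{W} showed that
\begin{equation}\label{eq:watson}
a_n=\int_0^\infty e^{-nx}h(x)\,dx\quad(n\ge0),\qquad h(0+)=\frac4{135}.
\end{equation}
Complete monotonicity of $\{\theta(n)\}$ and of related sequences was later obtained by Adell and Jodr\'a \cite{AJ}, Koumandos \cite{K}, and Bakan, Ruscheweyh and Salinas \cite{BRS}.

Let $\mathbb D$ be the unit disk and $\Lambda:=\mathbb C\setminus[1,\infty)$. We call $f$ normalized if $f(0)=0$ and $f'(0)=1$. A normalized analytic function $f$ on $\mathbb D$ is \emph{prestarlike of order} $\beta<1$ if the Hadamard product $f*\bigl(z(1-z)^{2\beta-2}\bigr)$ is starlike of order $\beta$, and of order $1$ if $\Re(f(z)/z)>1/2$. Following Ruscheweyh, Salinas and Sugawa \cite{RSS}, a normalized analytic function $f$ on $\Lambda$ is \emph{universally prestarlike of order} $\beta\le1$, written $f\in\Ru{\beta}$, if
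\[
\frac1a\,f\Bigl(\frac{az}{1-rz}\Bigr)
\]
is prestarlike of order $\beta$ whenever $a\ne0$, $0\le r\le1$ and $|a+r|\le1$. By Suffridge's inclusion theorem \cite{Su},
\begin{equation}\label{eq:nest}
\Ru{\beta}\subset\Ru{\beta'}\qquad(\beta\le\beta'\le1).
\end{equation}
The class $\Ru{0}$ consists of the \emph{universally convex} functions, which map every disk and half-plane in $\Lambda$ conformally onto a convex domain. The class $\Ru{1/2}$ consists of the \emph{universally starlike} functions; see \cite{RSS}.

For real $\alpha$, let
\[
\sigma_\alpha(z):=\frac1{a_1}\sum_{n\ge1}\frac{a_n}{n^\alpha}z^n .
\]
It was conjectured in \cite[p.~294]{RSS} that $\sigma_0\in\Ru{0}$. Bakan, Ruscheweyh and Salinas \cite{BRS} proved that $\sigma_\alpha\in\Ru{1/2}$ for $\alpha\ge1$. Recently B.~He \cite{He} refuted the conjecture. He proved that $\sigma_\alpha\in\Ru{0}$ if and only if $\alpha\ge1$ and, with a computer verification, that $\sigma_\alpha\in\Ru{1/2}$ for all $\alpha\ge0$.

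These results concern the two orders $0$ and $1/2$. In this paper we settle all orders. Put $v_0:=h$ and
\[
v_\alpha(x):=\frac1{\Gamma(\alpha)}\int_0^x(x-y)^{\alpha-1}h(y)\,dy\qquad(\alpha>0).
\]
For $\alpha\ge1$, define $d_n(\alpha)$ by
\begin{equation}\label{eq:N}
N_\alpha(w):=\frac{135\,\Gamma(\alpha+1)}{4w^\alpha}\,v_\alpha\Bigl(\log\frac1{1-w}\Bigr)=1+\sum_{n\ge1}d_n(\alpha)w^n .
\end{equation}
By Lemma \ref{l:Nalpha} below, $d_n(\alpha)\ge0$, and the equation
\begin{equation}\label{eq:delta}
\sum_{n\ge1}\frac{\delta\,d_n(\alpha)}{n-\delta}=1
\end{equation}
has exactly one root $\delta=\delta(\alpha)$ in $(0,1)$.

\begin{thm}\label{t1}
Let $\alpha\in\mathbb R$ and $\beta\le1$.
\begin{enumerate}
\item[(i)] If $\alpha<0$, then $\sigma_\alpha\notin\Ru{\beta}$.
\item[(ii)] If $0\le\alpha<1$, then $\sigma_\alpha\in\Ru{\beta}$ if and only if $\beta\ge1/2$.
\item[(iii)] If $\alpha\ge1$, then $\sigma_\alpha\in\Ru{\beta}$ if and only if
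\[
\beta\ge\frac{1-\alpha-\delta(\alpha)}2 .
\]
\end{enumerate}
The function $\delta(\alpha)$ is strictly decreasing, $1/2<\delta(1)<2/3$, and
\[
\delta(\alpha)\sim\frac4{135\,a_1\,\Gamma(\alpha+1)}\qquad(\alpha\to\infty).
\]
\end{thm}

The case $\beta=0$ is the theorem of \cite{He}. Theorem \ref{t1} shows that $0$ is never the optimal order. At $\alpha=1$ the optimal order jumps from $1/2$ to a number between $-1/3$ and $-1/4$, and then it decreases to $-\infty$.

In Section \ref{sec:h} we write $h$ as an average of translates of an elementary function and derive the positivity properties we need. In Section \ref{sec:proof} we prove a sharp criterion for universal prestarlikeness and deduce Theorem \ref{t1}, together with its analogue for polylogarithms. In Section \ref{sec:conv} we show that the convexity conjectured in \cite{RSS} holds on the unit disk and fails on every half-plane. No computer verification is used.

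\section{Positivity lemmas for $h$}\label{sec:h}

\subsection{An integral representation}

Let $\Sigma:=\{x\in\mathbb C:|\Im x|<\pi\}$ and
\begin{equation}\label{eq:ell}
\ell(x):=\frac12\coth\frac x2-\frac1x=\sum_{k\ge1}\Bigl(\frac1{x+2\pi ik}+\frac1{x-2\pi ik}\Bigr).
\end{equation}
The function $\ell$ is odd and analytic for $|\Im x|<2\pi$. It is bounded on $\overline\Sigma$, and so is each of its derivatives. Put
\[
b(\varphi):=1-\varphi\cot\varphi+\log\frac{\varphi}{\sin\varphi}\ge0\qquad(|\varphi|<\pi).
\]
The contour in the next proof is familiar from integral formulas for the Lambert function; compare \cite{KJC,M}.

\begin{lem}\label{l:rep}
For $x>0$,
\begin{equation}\label{eq:rep}
h(x)=\frac1{2\pi}\int_0^\pi\ell'(x+b(\varphi))\,d\varphi .
\end{equation}
In particular, $h$ extends to a bounded analytic function on $\Sigma$.
\end{lem}

\begin{proof}
Let $\mathcal C$ be the curve $w=\varphi\cot\varphi+i\varphi=\varphi e^{i\varphi}/\sin\varphi$, where $-\pi<\varphi<\pi$. On $\mathcal C$ we have $1+\log w-w=b(\varphi)$. The function $b$ is even, and $d\log w/d\varphi$ equals $i$ plus an odd function. Hence, with symmetric truncation of $\mathcal C$,
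\begin{align*}
\frac1\pi\int_0^\pi\frac{d\varphi}{1-e^{-x-b(\varphi)}}&=\frac1{2\pi i}\int_{\mathcal C}\frac{dw}{w-e^{w-1-x}},\\
\frac1\pi\int_0^\pi\frac{d\varphi}{x+b(\varphi)}&=\frac1{2\pi i}\int_{\mathcal C}\frac{dw}{w(x+1+\log w-w)} .
\end{align*}
Close the first contour on the left by vertical segments. They have length less than $2\pi$, and the integrand is $O(1/|w|)$ on them. Close the second contour on the right by large circular arcs, on which the integrand is $O(|w|^{-2})$.

In both cases an enclosed pole satisfies $we^{1-w}=e^{-x}$ and $\arg w=\Im w$; in the first case we use that the enclosed region lies in $\Sigma$. The equation $\arg w=\Im w$ means that $w>0$ or $w\in\mathcal C$, and $we^{1-w}\ge1$ on $\mathcal C$. So the only poles are $u=u(x)$ and $U=U(x)$, respectively. The second contour is traversed clockwise, and the two integrals equal $1/(1-u)$ and $1/(U-1)$. Since $U'=U/(U-1)$ and $u'=u/(u-1)$, we obtain
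\[
U'+u'=2+\frac1{U-1}-\frac1{1-u}=\frac32-\frac1\pi\int_0^\pi\ell(x+b(\varphi))\,d\varphi .
\]
Differentiation gives \eqref{eq:rep}.
\end{proof}

\begin{lem}\label{l:ell}
The function $\ell$ has the following properties.
\begin{enumerate}
\item[(a)] $\Re\ell'>0$ on $\Sigma$.
\item[(b)] $\Im\ell'(\xi+i\eta)\le0$ for $\xi\ge0$ and $0\le\eta<\pi$.
\item[(c)] $\ell'''(x)+\ell''(x)<0$ for $x>0$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\ell'(x)=x^{-2}-1/(4\sinh^2(x/2))$, so
\[
\ell'(\xi+i\pi)=\frac1{4\cosh^2(\xi/2)}+\frac{\xi^2-\pi^2-2\pi i\xi}{(\xi^2+\pi^2)^2}.
\]
The real part is clearly positive if $q:=\xi^2/\pi^2\ge1$. If $q<1$, then
\[
\cosh^2\frac\xi2=\prod_{k\ge0}\Bigl(1+\frac q{(2k+1)^2}\Bigr)^2\le(1+q)^2e^q\le\frac{(1+q)^2}{1-q},
\]
and the real part is at least $(1/4-1/\pi^2)(1-q)/(1+q)^2>0$. The maximum principle for bounded harmonic functions in a strip gives (a). The same principle in a half-strip gives (b), because $\ell'$ is real on both coordinate axes.

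For $x\ge3$, (c) follows from
\[
\ell'''(x)+\ell''(x)=\frac{6-2x}{x^4}-\sum_{n\ge2}n^2(n-1)e^{-nx}.
\]
For $0<x<3$, put $z_k:=x+2\pi ik$. By \eqref{eq:ell},
\[
\ell'''(x)+\ell''(x)=4\sum_{k\ge1}\Re\frac{z_k-3}{z_k^4}.
\]
An argument of $(z_k-3)/z_k^4$ is
\[
\frac\pi2+\arctan\frac{3-x}{2\pi k}+4\arctan\frac x{2\pi k}\in\Bigl(\frac\pi2,\frac\pi2+\frac6\pi\Bigr)\subset\Bigl(\frac\pi2,\frac{3\pi}2\Bigr).
\]
So every term is negative.
\end{proof}

Letting $\eta\downarrow0$ in (b), after division by $\eta$, gives $\ell''\le0$ on $[0,\infty)$. Thus \eqref{eq:rep} yields
\begin{equation}\label{eq:signs}
h>0,\qquad h'\le0,\qquad h''+h'<0\qquad\text{on }(0,\infty).
\end{equation}
These inequalities are known; the last one is the computer-assisted Lemma 3.1 of \cite{He}.

For $y>0$ we have $0<y^2\ell'(y)<1$, and $y^2\ell'(y)\to1$ as $y\to\infty$. By dominated convergence, as $x\to\infty$,
\begin{equation}\label{eq:asym}
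v_0(x)\sim\frac1{2x^2},\qquad v_\alpha(x)\sim\frac{x^{\alpha-1}}{6\,\Gamma(\alpha)}\quad(0<\alpha<1).
\end{equation}
For the second relation, use $\int_0^\infty h=a_0=1/6$ on the range $0<y<x/2$, and note that the range $x/2<y<x$ contributes $O(x^{\alpha-2})$.

\subsection{Products along hyperbolas}

Fix $0<p<1$. For $\tau\in\Sigma$, put
\begin{equation}\label{eq:tau}
\begin{gathered}
w=1-\sqrt p\,e^{-\tau},\qquad w'=1-\sqrt p\,e^{\tau},\\
y=ww'=1+p-2\sqrt p\cosh\tau .
\end{gathered}
\end{equation}
Then $w,w'\in\Lambda$. The variable $y$ ranges over $\mathbb C\setminus[(1+\sqrt p)^2,\infty)$ and determines $\tau$ up to sign. If $N$ is analytic on $\Lambda$, then $N(w)N(w')$ is even in $\tau$ and hence analytic in $y$. We may therefore write
\begin{equation}\label{eq:cn}
N(w)N(w')=\sum_{n\ge0}c_n(p)y^n\qquad\bigl(|y|<(1+\sqrt p)^2\bigr),
\end{equation}
with coefficients continuous in $p$. Let $\mathcal N$ be the class of analytic functions $N$ on $\Lambda$ such that
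\begin{enumerate}
\item[(N1)] $N(w)=1+\sum_{n\ge1}d_nw^n$ on $\mathbb D$ with all $d_n\ge0$, and $N(w)=O(|1-w|^{-1/2})$ as $w\to1$ in $\Lambda$;
\item[(N2)] $c_n(p)\ge0$ for all $n\ge0$ and $0<p<1$.
\end{enumerate}
The idea of studying such products comes from Bondesson's theory of hyperbolic monotonicity \cite{B}. At $y=1$ we have $w'=\overline w$, $|w|=1$ and $|1-w|=\sqrt p$. Hence each $N\in\mathcal N$ satisfies
\begin{equation}\label{eq:cbound}
0\le c_n(p)\le Cp^{-1/2},
\end{equation}
with $C$ independent of $n$ and $p$.

Let $\mathcal A$ be the class of analytic functions $f$ on $\Sigma$, real on $\mathbb R$, such that $f(0)=0$, $f'$ is bounded, $\Re f'>0$, and
\begin{equation}\label{eq:A}
\Im f(\xi'+i\eta)\ge\Im f(\xi+i\eta)\qquad(|\xi'|\le\xi,\ 0<\eta<\pi).
\end{equation}
For $f\in\mathcal A$, set
\[
M_f(w):=\frac{f(-\log(1-w))}{f'(0)\,w}\qquad(w\in\Lambda).
\]

\begin{lem}\label{l:A}
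If $f\in\mathcal A$, then $M_f$ has no zeros in $\Lambda$ and $M_f'(0)>0$. Every finite product of powers $M_f^\kappa$, with $f\in\mathcal A$ and $\kappa\ge0$, belongs to $\mathcal N$.
\end{lem}

\begin{proof}
We use a standard fact about Pick functions; see also \cite{LP}. Let $R>0$, and let $\Phi\not\equiv0$ be analytic on $\mathbb C\setminus[R,\infty)$ and real on $(-\infty,R)$. Assume that $\Phi(0)=0$ and that $\Im\Phi\ge0$ in the upper half-plane. Nevanlinna's representation gives
\begin{equation}\label{eq:pick}
\frac{\Phi(y)}y=\int_{[0,1/R]}\frac{d\lambda(t)}{1-ty}
\end{equation}
with a finite positive measure $\lambda$. So $\Phi$ has nonnegative Taylor coefficients, and $\Phi(y)/y$ has no zeros. The function $\log\bigl(\Phi(y)/(\Phi'(0)y)\bigr)$ either vanishes identically or satisfies the same hypotheses as $\Phi$. Exponentiating, we see that $(\Phi(y)/y)^\kappa$ has nonnegative Taylor coefficients for every $\kappa\ge0$.

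Since $\Re f'>0$, we have $\Im f(x)>0$ for $0<\Im x<\pi$. The fact therefore applies to $\Phi(w)=f(-\log(1-w))$. It shows that $M_f$ has no zeros and that $M_f^\kappa$ has nonnegative coefficients. By \eqref{eq:pick}, $M_f'(0)>0$ unless $M_f\equiv1$. In that case $f(x)=f'(0)(1-e^{-x})$, which is impossible because $f'$ is bounded. Boundedness of $f'$ also gives $M_f(w)=O(|\log(1-w)|)$ as $w\to1$. Thus all the products satisfy (N1).

For (N2), write $p=e^{-2a}$ with $a>0$ and consider, in the notation \eqref{eq:tau},
\[
\Phi(y):=f(a+\tau)f(a-\tau)=f'(0)^2\,y\,M_f(w)M_f(w').
\]
This function is real for real $y<(1+\sqrt p)^2$ and vanishes at $0$. If $\Im y>0$, we may take $\tau=\xi-i\eta$ with $\xi>0$ and $0<\eta<\pi$. Put $f_\pm:=f(a\pm\xi+i\eta)$. Then $\Phi(y)=\overline{f_+}f_-$, so
\[
\Im\Phi(y)=\Re f_+\,(\Im f_--\Im f_+)+\Im f_+\,(\Re f_+-\Re f_-).
\]
Here $\Im f_-\ge\Im f_+>0$ by \eqref{eq:A}, and $\Re f_+>\Re f_-$ because $\Re f'>0$. Moreover, \eqref{eq:A} implies $\Im f'\le0$ in the upper right quarter of $\Sigma$. So $\Re f$ is nondecreasing upwards along vertical lines there, and $\Re f_+\ge f(a+\xi)>0$. Hence $\Im\Phi(y)\ge0$, and the fact above gives (N2) for $M_f^\kappa$. Clearly (N2) is preserved under products.
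\end{proof}

\begin{lem}\label{l:Nalpha}
For $\alpha\ge1$ we have $N_\alpha\in\mathcal N$. The left side of \eqref{eq:delta} increases strictly and continuously from $0$ to $\infty$ on $0<\delta<1$.
\end{lem}

\begin{proof}
We first show that $v_1\in\mathcal A$. Its derivative $h$ is bounded and has positive real part on $\Sigma$, by \eqref{eq:rep} and Lemma \ref{l:ell}(a). Also,
\[
\Im v_1(\xi+i\eta)=\frac1{2\pi}\int_0^\pi\Im\ell(\xi+b(\varphi)+i\eta)\,d\varphi .
\]
For $0<\eta<\pi$, the function $\xi\mapsto\Im\ell(\xi+i\eta)$ is even, and it is nonincreasing on $[0,\infty)$ by Lemma \ref{l:ell}(b). If $|\xi'|\le\xi$, then $|\xi'+b(\varphi)|\le\xi+b(\varphi)$. This proves \eqref{eq:A} for $v_1$.

Now $v_\alpha(x)=x^{\alpha-1}f(x)$, where $f=v_1$ if $\alpha=1$, and
\[
f(x)=\frac1{\Gamma(\alpha-1)}\int_0^1(1-r)^{\alpha-2}v_1(rx)\,dr\qquad\text{if }\alpha>1.
\]
Each function $v_1(rx)$ with $0<r\le1$ lies in $\mathcal A$, and hence so does $f$. The identity function $\mathrm{id}$ lies in $\mathcal A$ as well. Since $f'(0)=h(0)/\Gamma(\alpha+1)$, we have $N_\alpha=M_{\mathrm{id}}^{\alpha-1}M_f$. Lemma \ref{l:A} gives $N_\alpha\in\mathcal N$ and $d_1(\alpha)>0$. The last assertion follows, since $\sum d_n(\alpha)/n=\int_0^1(N_\alpha(w)-1)\,dw/w<\infty$.
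\end{proof}

\section{Proof of Theorem \ref{t1}}\label{sec:proof}

\subsection{Auxiliary results}

For a finite measure $\mu$ on $[0,1]$, write
\[
L_\mu(z):=\int_{[0,1]}\log\frac1{1-tz}\,d\mu(t).
\]
We quote the following characterization from \cite[Theorem 1.1 and Corollary 1.1]{RSS}.

\begin{lem}\label{l:RSS}
Let $f(z)=\sum_{n\ge0}f_nz^{n+1}$ be normalized and analytic on $\Lambda$, and let $\gamma>0$. Then $f\in\Ru{1-\gamma/2}$ if and only if
\[
\sum_{n\ge0}\frac{(\gamma)_n}{n!}f_nz^n=\exp(\gamma L_\mu(z))
\]
for a probability measure $\mu$ on $[0,1]$. Also, $f\in\Ru{1}$ if and only if $\{f_n\}$ is the moment sequence of a probability measure on $[0,1]$.
\end{lem}

For a positive integrable function $\nu$ on $(0,1)$, put
\[
F_\gamma(z):=\int_0^1\frac{\nu(t)\,dt}{(1-tz)^\gamma},\qquad f_\nu(z):=\frac{zF_1(z)}{F_1(0)}.
\]
By Lemma \ref{l:RSS}, $f_\nu\in\Ru{1-\gamma/2}$ if and only if there is a probability measure $\mu$ on $[0,1]$ with
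\begin{equation}\label{eq:exp}
F_\gamma(z)=F_\gamma(0)\exp(\gamma L_\mu(z))\qquad(z\in\Lambda).
\end{equation}
By \eqref{eq:watson}, $\int_0^\infty e^{-nx}v_\alpha(x)\,dx=a_n/n^\alpha$. So for $\alpha\ge0$,
\begin{equation}\label{eq:nu}
\sigma_\alpha=f_\nu\qquad\text{with }\nu(t)=v_\alpha(-\log t).
\end{equation}

The next lemma is a form of the classical exponential representation of Pick functions.

\begin{lem}\label{l:arg}
Let $\rho$ be positive, integrable and real analytic on $(0,1)$. Put $F(z):=\int_0^1\rho(t)(1-tz)^{-1}dt$ and
\[
\omega(x):=\arg F(1/x+i0)\in(0,\pi)\qquad(0<x<1).
\]
If $\omega$ is nonincreasing, then for each $\gamma\ge1$ there is a probability measure $\mu$ on $[0,1]$ with $F=F(0)\exp(\gamma L_\mu)$. If $\rho$ is log-concave, then $\omega$ is nonincreasing.
\end{lem}

\begin{proof}
By the Plemelj formula,
\[
F(1/x+i0)=x\Bigl(\mathrm{p.v.}\!\int_0^1\frac{\rho(t)}{x-t}\,dt+i\pi\rho(x)\Bigr),
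\]
so $\omega$ is well defined. We have $0<\arg F<\pi$ in the upper half-plane and $F>0$ on $(-\infty,1)$. The Poisson formula for $\arg F$ therefore gives
\[
\log\frac{F(z)}{F(0)}=\frac1\pi\int_0^1\frac{z\,\omega(x)}{1-xz}\,dx .
\]
If $\omega$ is nonincreasing, then $\omega(x)=\pi m((x,1])$ for a positive measure $m$ on $(0,1]$ of mass at most $1$. By Fubini's theorem the right side is $L_m(z)$. Take $\mu=m/\gamma$ on $(0,1]$ and put the remaining mass at $0$.

Finally, extend $\rho$ by zero outside $(0,1)$. Then
\[
\pi\cot\omega(x)=\int_0^\infty\frac{\rho(x-s)-\rho(x+s)}{\rho(x)}\,\frac{ds}s .
\]
If $\rho$ is log-concave, the integrand is nondecreasing in $x$.
\end{proof}

\subsection{A sharp criterion}

Condition (N2) makes the density $\nu$ in the next theorem hyperbolically monotone of order $\alpha+1$. For such densities, the theorems of Behme and Bondesson \cite{BB} and Sj\"odin \cite{Sj} on generalized gamma convolutions cover the range $\gamma\le\alpha+1$. We do not use these theorems, since the threshold lies beyond that range.

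\begin{thm}\label{t:crit}
Let $\alpha\ge0$, let $N(w)=1+\sum_{n\ge1}d_nw^n$ belong to $\mathcal N$, and put $\nu(t):=(1-t)^\alpha N(1-t)$. Let $0<\delta<1$ and $\gamma:=\alpha+1+\delta$. Then $f_\nu\in\Ru{1-\gamma/2}$ if and only if
\[
E(\delta):=1-\sum_{n\ge1}\frac{\delta\,d_n}{n-\delta}\ge0 .
\]
\end{thm}

\begin{proof}
By (N1), $\nu$ is integrable and $\sum d_n/n<\infty$. Hence $E$ is analytic for $\Re\delta<1$. In Steps 1--3 we treat $\delta$ as a complex variable, always with $\gamma=\alpha+1+\delta$.

\medskip
Step 1: Boundary values. For $0<x<1$, put
\[
G_\pm(x):=x^{-\gamma}F_\gamma(1/x\pm i0)=\lim_{\varepsilon\downarrow0}\int_0^1(x\mp i\varepsilon-t)^{-\gamma}\nu(t)\,dt .
\]
Since $\nu$ is analytic near $(0,1)$, we may indent the path of integration by a small semicircle around $x$. This shows that $F_\gamma$ continues analytically across $(1,\infty)$ from either side. It also shows that $G_\pm(x)$ and $G_\pm'(x)$ are entire functions of $\gamma$. The same is then true of
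\[
W(x):=\frac1{2i}\bigl(G_+(x)G_-'(x)-G_+'(x)G_-(x)\bigr).
\]
For real $\gamma$ we have $G_-=\overline{G_+}$. So, wherever $G_+(x)\neq0$,
\begin{equation}\label{eq:Warg}
W(x)=-|G_+(x)|^2\,\frac d{dx}\arg F_\gamma(1/x+i0).
\end{equation}

\medskip
Step 2: Computation of $W$ for real $\gamma<-1$. In this range $G_\pm=A+e^{\pm i\pi\gamma}B$, where
\[
A(x)=\int_0^x(x-t)^{-\gamma}\nu(t)\,dt,\qquad B(x)=\int_x^1(t'-x)^{-\gamma}\nu(t')\,dt' .
\]
Thus $W=(A'B-AB')\sin\pi\gamma$, and
\[
A'B-AB'=-\gamma\int_0^x\!\!\int_x^1\frac{(t'-t)\,\nu(t)\nu(t')}{[(x-t)(t'-x)]^{\gamma+1}}\,dt'\,dt .
\]
Introduce
\[
s:=\frac{tt'}x,\qquad y:=(1-t)(1-t'),\qquad Y:=(1-x)(1-s).
\]
The quadratic $(X-t)(X-t')$ takes the values $xs$, $-x(Y-y)$, $y$ at $X=0,x,1$. So $(t,t')\mapsto(s,y)$ maps $\{0<t<x<t'<1\}$ bijectively onto $\{0<s<1,\ 0<y<Y\}$. Moreover, $(t'-t)\,dt\,dt'=x\,ds\,dy$. By \eqref{eq:cn},
\[
A'B-AB'=-\gamma x^{-\gamma}\sum_{n\ge0}\int_0^1c_n(xs)\int_0^Y(Y-y)^{-\gamma-1}y^{\alpha+n}\,dy\,ds ,
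\]
all terms being nonnegative. The beta integral and the reflection formula give
\begin{equation}\label{eq:W1}
W(x)=\frac{\pi x^{-\gamma}}{\Gamma(\gamma)}\sum_{n\ge0}\frac{\Gamma(\alpha+n+1)}{\Gamma(n-\delta)}J_n(x),
\end{equation}
where
\[
J_n(x):=\int_0^1c_n(xs)Y^{n-1-\delta}\,ds .
\]

\medskip
Step 3: Analytic continuation. The integral $J_0$ diverges for $\delta\ge0$, so we eliminate it first. Apply \eqref{eq:cn} a second time, now with $w=1-x$ and $w'=1-s$. This gives $\sum c_n(xs)Y^n=N(1-x)N(1-s)$. Therefore, in the range of Step 2,
\[
-\delta\sum_{n\ge0}J_n(x)=-\delta\,\frac{N(1-x)}{(1-x)^{1+\delta}}\int_0^1\frac{N(w)}{w^{1+\delta}}\,dw=\frac{E(\delta)N(1-x)}{(1-x)^{1+\delta}} .
\]
Since $1/\Gamma(-\delta)=-\delta/\Gamma(1-\delta)$, substitution in \eqref{eq:W1} yields
\begin{equation}\label{eq:key}
W(x)=\frac{\pi\Gamma(\alpha+1)x^{-\gamma}}{\Gamma(\gamma)\Gamma(1-\delta)}\left[\frac{E(\delta)N(1-x)}{(1-x)^{1+\delta}}+P(x)\right],
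\end{equation}
where
\[
P(x):=\sum_{n\ge1}\Bigl(\frac{(\alpha+1)_n}{(1-\delta)_{n-1}}+\delta\Bigr)J_n(x).
\]
For $n\ge1$ and $\Re\delta<1$, \eqref{eq:cbound} gives
\[
|J_n(x)|\le Cx^{-1/2}(1-x)^{n-1-\Re\delta}\int_0^1s^{-1/2}(1-s)^{-\Re\delta}\,ds .
\]
The coefficient of $J_n$ in $P$ grows at most polynomially in $n$, locally uniformly in $\delta$. So both sides of \eqref{eq:key} are analytic for $\Re\delta<1$, and \eqref{eq:key} holds throughout this half-plane. For $0<\delta<1$, (N2) and the same estimate give
\begin{equation}\label{eq:P}
P(x)\ge0,\qquad P(x)=O\bigl((1-x)^{-\delta}\bigr)\quad(x\to1).
\end{equation}

\medskip
Step 4: Conclusion. Let $0<\delta<1$. The function
\[
\rho(t):=\frac{t^{\gamma-1}}{\Gamma(\gamma)}\sum_{n\ge0}d_n\frac{\Gamma(\alpha+n+1)}{\Gamma(n+1-\delta)}(1-t)^{n-\delta}\qquad(d_0=1)
\]
is positive and real analytic on $(0,1)$. For every integer $k\ge0$, termwise integration gives
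\[
\int_0^1t^k\rho(t)\,dt=(\gamma)_k\sum_{n\ge0}\frac{d_n\Gamma(\alpha+n+1)}{\Gamma(k+\alpha+n+2)}=\frac{(\gamma)_k}{k!}\int_0^1t^k\nu(t)\,dt .
\]
Hence $F_\gamma(z)=\int_0^1\rho(t)(1-tz)^{-1}dt$. In particular, $G_+$ has no zeros on $(0,1)$.

If $E(\delta)\ge0$, then $W\ge0$ by \eqref{eq:key} and \eqref{eq:P}. Now \eqref{eq:Warg} and Lemma \ref{l:arg} give \eqref{eq:exp}.

Conversely, assume \eqref{eq:exp}. Then $F_\gamma'/F_\gamma=\gamma\int t(1-tz)^{-1}d\mu(t)$ has nonnegative imaginary part in the upper half-plane, and so also on the upper edge of the slit. By \eqref{eq:Warg}, $W\ge0$. Multiply \eqref{eq:key} by $(1-x)^{1+\delta}$ and let $x\to1$. In view of \eqref{eq:P}, we get $E(\delta)\ge0$.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}

There are five steps.

\medskip
Step 1: The case $\alpha\ge1$. By \eqref{eq:N} and \eqref{eq:nu}, $\sigma_\alpha=f_\nu$ with $\nu(t)=(1-t)^\alpha N_\alpha(1-t)$, since a constant factor in $\nu$ does not change $f_\nu$. Lemma \ref{l:Nalpha} and Theorem \ref{t:crit} show that, for $0<\delta<1$,
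\[
\sigma_\alpha\in\Ru{(1-\alpha-\delta)/2}\iff\delta\le\delta(\alpha).
\]
Together with \eqref{eq:nest}, this proves (iii).

\medskip
Step 2: Sufficiency for $0\le\alpha<1$. This part is contained in \cite{He}, and we include a short proof. By \eqref{eq:signs}, $h(-\log t)$ is positive and concave on $(0,1)$, hence log-concave. Lemma \ref{l:arg} gives $\sigma_0\in\Ru{1/2}$. For $\alpha\ge0$, dividing the $n$th Taylor coefficient by $n^\alpha$ preserves universal starlikeness (see \cite{BRSp} and \cite[Theorem 2]{BRS}). So $\sigma_\alpha\in\Ru{1/2}$, and \eqref{eq:nest} covers all $\beta\ge1/2$.

\medskip
Step 3: Necessity for $0\le\alpha<1$. We adapt the argument given in \cite{He} for $\gamma=2$. Let $\gamma>1$ and take $\nu$ from \eqref{eq:nu}. For $0<t_0<1$,
\[
rF_\gamma(-r)\le\frac1{\gamma-1}\sup_{0<t\le t_0}\nu(t)+O(r^{1-\gamma})\qquad(r\to\infty).
\]
Since $\nu(0+)=0$ by \eqref{eq:asym}, we get $rF_\gamma(-r)\to0$. Restricting the integral to $1/r\le t\le2/r$ and using \eqref{eq:asym} again, we find $rF_\gamma(-r)\ge C(\log r)^{-2}$ for large $r$, with $C>0$. Hence $\log F_\gamma(-r)/\log r\to-1$.

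If \eqref{eq:exp} held, dominated convergence would give $\gamma\mu((0,1])=1$. Then $F_\gamma(-r)\ge F_\gamma(0)/(1+r)$, which contradicts $rF_\gamma(-r)\to0$. This proves (ii).

\medskip
Step 4: The case $\alpha<0$. By \eqref{eq:nest} it is enough to exclude $\sigma_\alpha\in\Ru{1}$. In that case Lemma \ref{l:RSS} would give a nonzero positive measure $m$ on $[0,\infty)$ with
\[
a_nn^{-\alpha}=\int e^{-nx}\,dm(x)\qquad(n\ge2).
\]
Multiply by $n^\alpha=\int_0^\infty e^{-nx}x^{-\alpha-1}dx/\Gamma(-\alpha)$. By uniqueness in the Hausdorff moment problem, $h(x)\,dx$ is the convolution of $m$ with the measure $x^{-\alpha-1}dx/\Gamma(-\alpha)$ on $(0,\infty)$. This convolution has infinite mass, whereas $\int_0^\infty h=1/6$. This proves (i).

\medskip
Step 5: Properties of $\delta(\alpha)$. For $0<w<1$ and $x=-\log(1-w)>w$,
\[
N_\alpha(w)=\Bigl(\frac xw\Bigr)^\alpha\int_0^1\frac{h\bigl(x(1-s^{1/\alpha})\bigr)}{h(0)}\,ds .
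\]
By \eqref{eq:signs} and analyticity, $h$ is strictly decreasing. So $N_\alpha(w)$ increases strictly with $\alpha$, and $N_\alpha(w)<(x/w)^\alpha$. The left side of \eqref{eq:delta} equals $\delta\int_0^1(N_\alpha(w)-1)w^{-1-\delta}dw$. Hence $\delta(\alpha)$ is strictly decreasing.

Put $S(\alpha):=\int_0^1(N_\alpha(w)-1)\,dw/w=\sum d_n(\alpha)/n$. From \eqref{eq:delta} and $n(1-\delta)\le n-\delta\le n$ we obtain
\begin{equation}\label{eq:S}
S(\alpha)\le\frac1{\delta(\alpha)}\le S(\alpha)+1 .
\end{equation}
Since $S(1)<\sum_{n\ge1}1/(n(n+1))=1$, we have $\delta(1)>1/2$. The classical expansion \cite{W}
\[
a_n=\frac4{135n}-\frac8{2835n^2}-\frac{16}{8505n^3}+O(n^{-4})
\]
and \eqref{eq:watson} give $h(x)/h(0)=1-\frac2{21}x-\frac2{63}x^2+\cdots$. Hence $d_1(1)=19/42$ and $d_2(1)=52/189$. For $\alpha=1$ and $\delta=2/3$, the first two terms of \eqref{eq:delta} add up to $197/189>1$. So $\delta(1)<2/3$.

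Finally, let $T(\alpha):=\int_0^1w^\alpha N_\alpha(w)\,dw=\frac{135}4a_1\Gamma(\alpha+1)$. Clearly $S(\alpha)\ge T(\alpha)-1$. For $\alpha\ge2$, split the integral $S(\alpha)$ at $w_0=1-\alpha^{-2}$. As $(N_\alpha(w)-1)/w$ is increasing,
\[
S(\alpha)\le N_\alpha(w_0)+\frac{T(\alpha)}{w_0^{\alpha+1}}\le\Bigl(\frac{2\log\alpha}{w_0}\Bigr)^\alpha+\frac{T(\alpha)}{w_0^{\alpha+1}}=(1+o(1))T(\alpha).
\]
By \eqref{eq:S}, $\delta(\alpha)\sim1/T(\alpha)$. The proof of Theorem \ref{t1} is complete. \qed

\subsection{Polylogarithms}

The function $\mathrm{Li}_s(z)=\sum_{n\ge1}z^n/n^s$ is universally convex for $s\ge1$ by \cite{BRSp}. Theorem \ref{t:crit} gives its exact order for $s>1$.

\begin{cor}
Let $s>1$, and write $(-\log(1-w)/w)^{s-1}=1+\sum_{n\ge1}d_nw^n$. Let $\delta_s$ be the unique root in $(0,1)$ of $\sum_{n\ge1}\delta d_n/(n-\delta)=1$. Then, for $\beta\le1$, we have $\mathrm{Li}_s\in\Ru{\beta}$ if and only if $\beta\ge1-(s+\delta_s)/2$.
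\end{cor}

\begin{proof}
We have $\mathrm{Li}_s=f_\nu$ with $\nu(t)=(-\log t)^{s-1}$. Apply Theorem \ref{t:crit} and \eqref{eq:nest} with $\alpha=s-1$ and $N=M_{\mathrm{id}}^{s-1}$. By Lemma \ref{l:A}, $N\in\mathcal N$ and $d_1>0$.
\end{proof}

\section{Convexity on half-planes and on the unit disk}\label{sec:conv}

\subsection{Main result on individual domains}

By \cite{He}, for $\alpha<1$ the function $\sigma_\alpha$ fails to be convex on some disk or half-plane. The next theorem shows that it fails on every half-plane, while the conjectured convexity of $\sigma_0$ does hold on the unit disk.

\begin{thm}\label{t2}
\begin{enumerate}
\item[(i)] If $\alpha<1$, then $\sigma_\alpha$ maps no open half-plane contained in $\Lambda$ conformally onto a convex domain.
\item[(ii)] If $\alpha\ge0$, then $\sigma_\alpha$ maps $\mathbb D$ conformally onto a convex domain.
\end{enumerate}
\end{thm}

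The range in (i) is optimal by Theorem \ref{t1}. We do not claim that the range in (ii) is optimal.

\subsection{Proof of Theorem \ref{t2}}

Steps 1 and 2 prove (i), and Step 3 proves (ii).

\medskip
Step 1: Behaviour along rays. Let $\alpha<1$, and choose the integer $m\ge0$ with $\alpha':=\alpha+m\in[0,1)$. Then $\sigma_\alpha=(z\,d/dz)^m\sigma_{\alpha'}$ on $\Lambda$. Put $V(\xi):=e^\xi\sigma_{\alpha'}'(-e^\xi)$ for $\xi\in\Sigma$, so that
\[
V^{(m)}(\xi)=e^\xi\sigma_\alpha'(-e^\xi).
\]
With $K(s):=1/(4\cosh^2(s/2))$, \eqref{eq:nu} gives
\[
a_1V(L+i\psi)=\int_{-L}^\infty K(s-i\psi)\,v_{\alpha'}(L+s)\,ds .
\]
For $|\psi|\le3\pi/4$ we have $|K(s-i\psi)|\le Ce^{-|s|}$ and $\int_{\mathbb R}K(s-i\psi)\,ds=1$. Since $v_{\alpha'}$ is bounded, the range $s<-L/2$ contributes $O(e^{-L/2})$. On the remaining range, $v_{\alpha'}(L+s)/v_{\alpha'}(L)$ is bounded and tends pointwise to $1$, by \eqref{eq:asym}. Therefore
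\begin{equation}\label{eq:V}
a_1V(L+i\psi)\sim v_{\alpha'}(L)\qquad(L\to\infty),
\end{equation}
uniformly for $|\psi|\le3\pi/4$. By Cauchy's estimates,
\begin{equation}\label{eq:V0}
V^{(j)}(L+i\psi)\to0\qquad(j\ge0,\ |\psi|\le\pi/2).
\end{equation}

\medskip
Step 2: Exclusion of half-planes. Every open half-plane in $\Lambda$ has the form $\{-(r_0+w)e^{i\psi}:\Re w>0\}$ with $r_0\in\mathbb R$ and $|\psi|\le\pi/2$. Suppose that $\sigma_\alpha$ maps it conformally onto a convex domain. Then
\[
k(\zeta):=\sigma_\alpha(-re^{i\psi}),\qquad r=r_0+\frac{1+\zeta}{1-\zeta},
\]
is convex and univalent on $\mathbb D$. By the Herglotz formula,
\[
k'(\zeta)=k'(0)\exp\Bigl(-2\int_{|\eta|=1}\log(1-\eta\zeta)\,d\lambda(\eta)\Bigr)
\]
for a probability measure $\lambda$. For $0<\zeta<1$ this gives
\[
|\sigma_\alpha'(-re^{i\psi})|=\frac{|k'(0)|}2\exp\Bigl(2\int_{\eta\ne1}\log\frac{1-\zeta}{|1-\eta\zeta|}\,d\lambda(\eta)\Bigr).
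\]
Put $\kappa:=2\lambda(\{\eta\ne1\})$ and let $\zeta\to1$, so that $r\sim2/(1-\zeta)$. We have $1-\zeta\le|1-\eta\zeta|\le2$. Hence the right side is at least $Cr^{-\kappa}$ with $C>0$, and by dominated convergence it equals $r^{-\kappa+o(1)}$.

The lower bound and \eqref{eq:V0} with $j=m$ force $\kappa>1$. Thus $V^{(m)}(L+i\psi)=O(e^{-\varepsilon L})$ for some $\varepsilon>0$. Integrating $m$ times from infinity and using \eqref{eq:V0}, we get $V(L+i\psi)=O(e^{-\varepsilon L})$. This contradicts \eqref{eq:V} and \eqref{eq:asym}, and (i) follows.

\medskip
Step 3: The unit disk. For $\alpha\ge0$, $\mathrm{Li}_\alpha$ is convex univalent on $\mathbb D$ by Lewis \cite{L}. Hadamard products of convex univalent functions are convex univalent \cite{RS}. Since $\sigma_\alpha=\sigma_0*\mathrm{Li}_\alpha$, it suffices to treat $\sigma_0$.

Put $g:=-\frac{135}4h'$, a probability density on $(0,\infty)$. By \eqref{eq:ell}, on the real axis
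\[
|\ell''|\le\sum_{k\ge1}\frac4{(2\pi k)^3}<0.0195,\qquad|\ell'''|\le\sum_{k\ge1}\frac{12}{(2\pi k)^4}=\frac1{120}.
\]
So \eqref{eq:rep} gives $0\le g<1/3$ and $|g'|<1/7$. Let
\[
Q(z):=\frac{135a_1}4(1-z)\sigma_0'(z)=\sum_{n\ge0}q_nz^n .
\]
Integration by parts in \eqref{eq:watson} gives $q_n=\int_0^\infty e^{-nx}(1-e^{-x})g(x)\,dx$. Thus $q_n\ge0$ and $\sum q_n=1$. Also $q_0=\frac{135}4(\frac e2-\frac43)>0.87$. Consequently, on $\mathbb D$,
\[
|Q-q_0|<0.13,\qquad|Q|>0.74,\qquad|\sin\arg Q|<0.15 .
\]
A second integration by parts gives
\[
zQ'(z)=\int_0^1\frac z{1-tz}\bigl[t\,g(-\log t)+(1-t)\,g'(-\log t)\bigr]dt .
\]
For $z\in\mathbb D$, the kernel $z/(1-tz)$ has real part at least $-1/(1+t)$ and modulus at most $1/(1-t)$. Its imaginary part has the sign of $\Im z$. Therefore
\begin{gather*}
\Re(zQ'(z))\ge-\frac{1-\log2}3-\frac17>-0.25,\\
|\Im(zQ'(z))|\le\frac{|\arg(1-z)|}3<0.53 .
\end{gather*}
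It follows that
\[
\Re\Bigl(1+\frac{z\sigma_0''(z)}{\sigma_0'(z)}\Bigr)=\Re\frac1{1-z}+\Re\frac{zQ'(z)}{Q(z)}>\frac12-\frac{0.25+0.53\cdot0.15}{0.74}>0 .
\]
So $\sigma_0$ is convex univalent on $\mathbb D$, and Theorem \ref{t2} is proved. \qed

\end{document}
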